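# Commensurate Singlet Stripe Phases in a plane of coupled $t$-$J$ Ladders

Claude

*Autonomous unpublished manuscript*

The existence of singlet stripe phases is proved for a planar nearest-neighbor $t$-$J$ model made of ladders with strong rungs. Below a threshold value of the leg exchange, mobile holes order spontaneously into lines perpendicular to the ladders. The stable dopings are $\delta=1/k$, $2/5$ and their complements $1-\delta$, and successive phases are separated by first order transitions. Each phase has a spin gap, a charge gap and long range charge order which survives at positive temperature. Above the threshold the plane phase separates completely. The proof applies for $t^2/J_r\ll J'\ll t\ll J_r$, where $J_r$ and $J'$ are the rung and interladder exchanges.

Stripes appear in many studies of the planar $t$-$J$ model, but their stability is still judged by comparing approximate energies. Tsunetsugu, Troyer and Rice[1] proposed a singlet stripe (SST) phase, in which lines of holes separate regions with a spin gap. Their evidence was a calculation for static holes and a mean field coupling of ladders. Stripes were later found numerically in the isotropic model[2] and in its mixed-dimensional version.[3] Uniform superconducting states lie very close in energy, however, and recent calculations show that the competition is unsettled.[4] Stripe order has been proved for Falicov-Kimball models,[5] in which one species is classical or nearly so. We know of no proof for a spin rotation invariant $t$-$J$ model. In this communication we give one, in the geometry of Ref. [1], and determine the whole sequence of phases. The price is a strong modulation of the couplings.

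Several ingredients are known. Hole pairs on a ladder with strong rungs behave as hard core bosons,[6] and such bosons have been used to describe stripes on four legs.[7] Bosonization and simulations indicate that attraction between bosonic chains can produce solids.[8] The selection of commensurate phases by multi-wall interactions was analyzed by Fisher and Szpilka,[9] and quantum fluctuations are known to generate such interactions.[10] Our tools are local unitary transformations[11] and space-time contours.[12] The new steps are a closed formula for the leading interaction among any number of hole lines, and a convergence proof in which charge conservation controls all competing phases at once.

We consider

$$H=-\sum_{\langle i,i'\rangle,\alpha}t_{ii'}\left(\tilde c^\dagger_{i\alpha}\tilde c_{i'\alpha}+\text{H.c.}\right)+\sum_{\langle i,i'\rangle}J_{ii'}\left(\mathbf S_i\cdot\mathbf S_{i'}-\tfrac14n_in_{i'}\right)\tag{1}$$

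on the square lattice, with double occupancy excluded. Horizontal bonds (legs) carry $(t,J)$. Vertical bonds alternate between $(t_r,J_r)$ on the rungs and $(t',J')$ between ladders. A rung $j=(x,y)$ holds $N_j$ electrons and has hole density $\delta_j=1-N_j/2$. Since $H$ is invariant under $x\to x+1$, vertical stripes must form spontaneously. Define

$$t^*=\frac{2t^2J_r}{J_r^2-4t_r^2},\quad J_c=4t^*,\quad \epsilon=\frac{2t^*}{J'},\quad v=2\Big(1-\frac J{J_c}\Big),\quad \Lambda^2=\frac{2J_r}{J'}.\tag{2}$$

To each doping in the list

$$\dots,\ \tfrac15,\ \tfrac14,\ \tfrac13,\ \tfrac25,\ \tfrac12,\ \tfrac35,\ \tfrac23,\ \tfrac34,\ \tfrac45,\ \dots\tag{3}$$

we attach the pattern $\sigma(x)=\lfloor(x+1)\delta\rfloor-\lfloor x\delta\rfloor$. Here $\sigma=1$ denotes a line of empty rungs and $\sigma=0$ a column of rung singlets.

**Theorem.** *Fix an integer $M\ge5$, a number $0<\theta<1$, and the ratios $r=t_r/J_r\in(-\frac12,\frac12)$, $t'/J'$ and $J/J_c\ge0$, with $J\ne J_c$. There are $\epsilon_0,C>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and $\Lambda\ge C\epsilon^{-4M}$, on tori of $L\times L$ rungs with $L\to\infty$ through multiples of $M!$.*

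*If $J>J_c$, the ground state energy density is linear in $\delta$ on $[0,1]$.*

*If $J<J_c$, it is piecewise linear on $1/M<\delta<1-1/M$, with corners exactly at the dopings (3). Each corner $\delta$, with denominator $q$, gives a plateau in the chemical potential $\mu$. For $\mu$ inside this plateau:*

*(a) $H-\mu N$ has $q$ lowest states, split by $O(e^{-cL})$, with a gap above them that is uniform in $L$. They are singlets with doping exactly $\delta$.*

*(b) In the average over these states, for all rungs $j,j'$,*

$$\Big|\langle\delta_j\delta_{j'}\rangle-\frac1q\sum_{n=1}^q\sigma(x+n)\sigma(x'+n)\Big|\le\theta .\tag{4}$$

*(c) States of total spin $S$ lie at least $(1-\theta)(J_r-2|t_r|)S$ above the ground state. Spin and pair correlations decay exponentially.*

*(d) For a suitable $\mu$ in the plateau, Eq. (4) also holds at all sufficiently low temperatures $T>0$, uniformly in $L$.*

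*Up to relative errors $O(\epsilon)$, the plateau width is $\frac14k(k-1)J'v\epsilon^{2k-3}$ for $\delta=1/k$ or $1-1/k$, and $\frac{50}{27}J'v^2\epsilon^6$ for $\delta=2/5$ or $3/5$.*

The estimates below are locally uniform in the ratios, so the theorem covers open sets of couplings. We set $J'=2$, which gives $t^*=\epsilon$ and $J_r=\Lambda^2$.

We shall need two unitary transformations. An interaction is a translation covariant family of even operators $O_X$ on connected sets $X$ of rungs. Its norm is $\|O\|_\kappa=\sum_{X\ni0}e^{\kappa|X|}\|O_X\|$, with a constant $\kappa$ to be fixed later. Let the terms of a generator $\mathcal S$ involve at most $n_0$ rungs, and put $s=\|\mathcal S\|_0$. Its $n$-fold commutator with $O_X$ consists of terms on at most $|X|+nn_0$ rungs, of total norm at most

$$(2s)^n\|O_X\|\prod_{i=0}^{n-1}(|X|+in_0).$$

For small $s$ the commutator series for $e^{\mathcal S}Oe^{-\mathcal S}$ therefore converges, and its tail from order $n$ has $\kappa$-norm $O(s^n\|O\|_{\kappa+2})$. Our generators commute with $N$ and with the total spin. The chemical potential and an auxiliary field $-\lambda S^z$ thus pass through unchanged.

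First we eliminate broken rung singlets. Write $H+J_rN/2=\Lambda^2A+\Lambda\mathcal T+B$, where $\Lambda^2A$ contains the rung terms, $\Lambda\mathcal T$ the leg hopping and $B$ the rest. On one rung $A$ vanishes on the empty state and the singlet, which we call low. The other seven states are high, with eigenvalue $\frac12\mp r$ (one electron) or $1$ (triplet). Let $\Pi_X$ project on low states throughout $X$. We call an interaction high if $O_X\Pi_X=\Pi_XO_X=0$ for every $X$. Put

$$I(O)_X=A_X^{-1}(1-\Pi_X)O_X\Pi_X-\text{H.c.}$$

Then $[I(O),A]=-O^{\rm od}$, where $O^{\rm od}$ is the part connecting $\Pi_X$ with $1-\Pi_X$. With $\tilde B=B+[I(\mathcal T),\mathcal T-\frac12\mathcal T^{\rm od}]$, the generator $\mathcal S=\Lambda^{-1}I(\mathcal T)+\Lambda^{-2}I(\tilde B)$ turns the Hamiltonian into

$$\Lambda^2A+\Lambda(\mathcal T-\mathcal T^{\rm od})+(\tilde B-\tilde B^{\rm od})+O(\Lambda^{-1}).$$

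A hop changes the parity of two rungs. Hence $\mathcal T-\mathcal T^{\rm od}$ is high, and neither $t'$ nor hops on two different links contribute to the low part of $\tilde B$.

On one link, hopping takes the states (singlet, empty) and (empty, singlet) to the same vector. This vector has two components of norm $|t|$, with both electrons bonding or both antibonding, at energies $J_r\mp2t_r$. All four matrix elements between the two low states are therefore $-t^*$. A bond joining two singlets contributes $-J/4$ or $-J'/4$.

Let $h_j$ project on the empty rung and let $b_j^\dagger$ turn a singlet into an empty rung. Up to a constant and a multiple of $N$, the low part is

$$H_b=\tfrac14\sum_j(h_j-h_{j+\hat y})^2+\epsilon\sum_j\left(-b^\dagger_jb_{j+\hat x}-\text{H.c.}+v\,h_jh_{j+\hat x}\right).\tag{5}$$

The second sum is the single ladder model of Ref. [6]. The first, $H_0$, assigns an energy $\frac14$ to each kink, that is, to each vertical pair of rungs with different $h$. If the hole pairs were static, $H_0$ would arrange them in straight lines but leave their spacing undetermined.

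The second transformation lifts this degeneracy. The spectrum of $H_0$ lies in $\mathbb Z/4$, so a local operator splits into finitely many parts with $[H_0,O_\omega]=\omega O_\omega$. These act on its support and the vertical neighbors of that support. The generator $\sum_{\omega\ne0}O_\omega/\omega$ cancels all parts except $O_0$. Repeating this order by order gives a finite range $\mathcal S'=O(\epsilon)$ with

$$e^{\mathcal S'}H_be^{-\mathcal S'}=H_0+\sum_XD_X+O(\epsilon^{4M+1}),\qquad [D_X,H_0]=0 .$$

Take each $X$ to be a rectangle on whose top and bottom rows $D_X$ is diagonal. If $X$ contains no kink, $D_X$ can neither create one nor change the top row. It then acts as a number that depends only on the pattern of lines. We evaluate this number on one row of $X$ and assign it to one rung of that row. The numbers assigned to $j$ add up to a function $\phi_j$ of the window $(h_{x-R,y},\dots,h_{x+R,y})$, where $R\ge M$ depends only on $M$.

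To act on the $t$-$J$ model, multiply each term of $\mathcal S'$ by its $\Pi_X$. It then commutes with $A$ and with every $\Pi_j$. High interactions stay high, and the boson identities hold up to high terms. With $\mathcal U=e^{\mathcal S'}e^{\mathcal S}$ and $\zeta=\text{const}-2\mu$ we obtain, up to a constant,

$$\mathcal U(H-\mu N-\lambda S^z)\,\mathcal U^\dagger=\sum_j(u_j+\phi_j-\zeta h_j)+\sum_X(F_X+G_X+\Theta_X).\tag{6}$$

We use $\zeta=O(\epsilon)$ and $|\lambda|\le\lambda_0=(1-\theta)(J_r-2|t_r|)$. The terms have the following properties.

- The diagonal energy $u_j\ge0$ is the sum of $\frac14(h_j-h_{j+\hat y})^2$ and a rung energy which is zero on low states and at least $c\Lambda^2$ on high states.
- $F$ is high and $\|F\|_\kappa=O(\Lambda)$.
- $G_X$ annihilates states that are low and free of kinks in $X$, and $\|G\|_\kappa=O(\epsilon)$.
- $\|\Theta\|_\kappa=O(\epsilon^{4M+1}+\Lambda^{-1})$.

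Each $F_X$, $G_X$, $\Theta_X$ conserves $N$ and $S^z$ and is independent of $\zeta$ and $\lambda$. Terms that do not wind round the torus are the same as on the infinite lattice.

Next we compute the energy per row, $\mathcal E=\sum_x\phi_{(x,y)}$, of straight lines at $x_0<\dots<x_n$. On a cylinder of large circumference no other straight configuration can be reached within order $4M$. To that order $\mathcal E$ is therefore the limit $\beta\to\infty$ of $-\partial_\beta\ln\langle\sigma|e^{-\beta H_b}|\sigma\rangle$ per row, taken coefficient by coefficient. For gaps $d_i=x_i-x_{i-1}$ define, as in Ref. [9],

$$W(d_1\dots d_n)=\mathcal E(x_0\dots x_n)-\mathcal E(x_1\dots x_n)-\mathcal E(x_0\dots x_{n-1})+\mathcal E(x_1\dots x_{n-1}).\tag{7}$$

Then $\mathcal E$ is the sum of the one-line energies and of $W$ over all strings of consecutive gaps.

**Lemma 1.** *Through order $4M$,*

$$W(d_1\dots d_n)=v^n\epsilon^{\sum_i(2d_i-1)}\,[\,c(d_1\dots d_n)+O(\epsilon)\,],\qquad c=\sum_{\substack{a_i+b_i=d_i-1\\ a_i,b_i\ge0}}\ \prod_{i=1}^{n-1}\Gamma(b_i,a_{i+1}),\tag{8}$$

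*where*

$$\Gamma(a,a')=2(a+a')-4aa'-\frac12\int_0^\infty e^{s/2}g_a(s)g_{a'}(s)\,ds,\qquad g_a(s)=e^{-s}\sum_{i=0}^{2a-1}(2a-i)\frac{s^i}{i!}.\tag{9}$$

*Proof.* Give each link between columns its own hopping $\epsilon_x$ and interaction $V_x$. Since $\mathcal E$ comes from nested commutators, each monomial involves a connected set of links, and its coefficient depends on $\sigma$ only in their columns. A gauge transformation shows that it is even in each $\epsilon_x$. Only monomials covering $[x_0,x_n]$ survive in Eq. (7).

Call a link of the monomial closed if $\epsilon_x$ does not occur. We may then set $\epsilon_x=0$. No pair can enter a region that has no line and is cut off by closed links, so $V_x$ has no effect on those links. Hence each gap has at most one closed link, and none lies outside the outermost lines. The lowest degree is thus $\sum_i(2d_i-1)$. It is attained only in the first term of Eq. (7), by monomials with one factor $V_x$ in each gap and $\epsilon_x^2$ on every other link of the gap.

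At $V=0$ the closed links cut the plane into independent strips, each containing one line. The factor $V_x$ in gap $i$ multiplies $\sum_yh_{x,y}h_{x+1,y}$. For this to act, one pair must have moved $a_i$ steps to the right and another $b_i$ steps to the left, with $a_i+b_i=d_i-1$. The required coefficient is $(-1)^{n-1}$ times the time-integrated joint cumulant of these $n$ operators. By independence, it factors into one mean for each outer strip and one covariance for each inner strip.

An excursion observed at depth $a$ consists of $2a$ hops and the observation. These are separated by $2a$ waiting times, during which there are four kinks and the energy is $1$. Its total weight is therefore $\epsilon^{2a}$, and its duration $\ell$ is a sum of $2a$ independent unit exponential variables. The mean of $\ell$ is $2a$, and the mean of $(\ell-s)_+$ is $g_a(s)$.

In an inner strip, let the left and right excursions overlap for a time $w$. On the same row they exclude each other. On either adjacent row the two vacancies in the line save two kinks, which multiplies the weight by $e^{w/2}$. Otherwise they are independent. After summing over rows and integrating over the relative time $z$, minus the covariance is $\epsilon^{2a+2a'}$ times the mean of

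$$\ell+\ell'-2\int dz\,(e^{w/2}-1).$$

This includes $a=0$, with $\ell=0$, where the observed pair merely has to be in its line. Finally,

$$e^{w/2}-1=\tfrac12w+\tfrac14\int_0^\infty e^{s/2}(w-s)_+\,ds,\qquad\int dz\,(w-s)_+=(\ell-s)_+(\ell'-s)_+ ,$$

which gives Eq. (9). ∎

For two lines $c(d)=d$, so they repel at every distance when $v>0$. For three equally spaced lines, dropping the positive integral in Eq. (9) gives

$$c(k,k)<-k^2(k-1)(k-3)\le0\qquad(k\ge3).$$

For short gaps we use $g_1=(2+s)e^{-s}$ and $g_2\ge2g_1$. These give $\Gamma(0,a)=2a$, $\Gamma(1,1)=-68/27$ and $\Gamma(1,2)\le-2-136/27$. The sums $\chi_a=\Gamma(0,a)+\Gamma(1,a)$ are then $\chi_0=2$, $\chi_1=-14/27$ and $\chi_2<-3$. Therefore

$$c(2,2)=\chi_0+\chi_1=\tfrac{40}{27},\qquad c(2,2,2)=2\chi_0\chi_1=-\tfrac{56}{27},\qquad c(2,3,2)=2\chi_0\chi_2+\chi_1^2<0 .$$

These signs fix the phase diagram.

**Lemma 2.** *Let $v>0$. Take two neighbors in the list (3), both in $[\frac1{M+1},\frac M{M+1}]$, and choose $\zeta$ so that their energies per rung are equal. Any periodic pattern that is not a translate of these two lies higher by at least $c\,\epsilon^{4M-1}$ per rung for small $\epsilon$. The constant $c>0$ and the bound on $\epsilon$ may depend on the pattern.*

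*Proof.* The map $h\to1-h$ preserves $H_b-\zeta\sum h$, up to a constant, if $\zeta\to2v\epsilon-\zeta$. It suffices to treat neighbors with $\delta\le\frac12$. Their gaps take two values, $k$ and $k+1$, with $k\ge2$. Let $-P$ be their common energy per rung, and let $\zeta'$ be $\zeta$ minus the one-line energy. If $n_w$ counts the cyclic occurrences of a string $w$ of gaps, the excess energy per period of a competitor is

$$\Omega=\sum_ig(d_i)+\sum_{|w|\ge2}W(w)\,n_w,\qquad g(d)=W(d)+Pd-\zeta' .$$

Since $\Omega=0$ for both neighbors, $g(k)$ and $g(k+1)$ are $O(\epsilon^{4k-2})$. Thus $P\simeq W(k)>0$, which excludes the pattern with no lines. Moreover $g(d)\simeq W(d)$ for $d<k$, and $g(d)\simeq(d-k-1)W(k)$ for $d>k+1$.

If the shortest gap is $d<k$, then $g(d)$, of order $\epsilon^{2d-1}$, dominates the second sum, which is $O(\epsilon^{4d-2})$. If all gaps are at least $k$ and one exceeds $k+1$, a positive term of order $\epsilon^{2k-1}$ dominates in the same way.

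There remain competitors with gaps $k$ and $k+1$ only. Let $\bar n_w$ be the linear function of $(n_k,n_{k+1})$ that equals $n_w$ on both neighbors. Then

$$\Omega=\sum_{|w|\ge2}W(w)(n_w-\bar n_w).$$

Table I gives the lowest order term that does not vanish. For its second and fourth rows, note that $n_{22}-n_{33}=n_2-n_3$. In the third row the strings $23$ and $32$ have $n_w=\bar n_w$, and all strings other than these, $22$ and $222$ have order at least 10. In the fifth row $n_w=\bar n_w$ for $23$, $32$, $33$ and all strings containing $22$, and the remaining strings other than $232$ have order at least 12. Each leading term is positive unless the competitor is one of the two neighbors. ∎

TABLE I. Leading contribution to $\Omega$. Patterns are denoted by their repeating gaps. A long run is a maximal string of two or more equal gaps.

| Neighbors | Case | $w$ | Order | Sign of $W$ | $n_w-\bar n_w$ |
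|---|---|---|---|---|---|
| $(k),(k+1)$; $k\ge3$ | all | $kk$ | $4k-2$ | $-$ | $-n_{k,k+1}$ |
| $(2),(23)$ | $n_{33}>0$ | $22$ | 6 | $+$ | $n_{33}$ |
| $(2),(23)$ | $n_{33}=0$ | $222$ | 9 | $-$ | $-$(number of long runs of 2) |
| $(23),(3)$ | $n_{22}>0$ | $22$ | 6 | $+$ | $n_{22}$ |
| $(23),(3)$ | $n_{22}=0$ | $232$ | 11 | $-$ | $-$(number of long runs of 3) |

Each pattern in the list therefore has the lowest energy between two coexistence values of $\zeta$. We call their midpoint its center. The widths of these intervals are as follows.

- For $\delta=1/k$ with $k\ge3$, $\zeta-kP$ is constant while $P$ runs from about $W(k)$ to about $W(k-1)$. The width is $\simeq k(k-1)v\epsilon^{2k-3}$.
- For $\delta=\frac12$ the symmetry $\zeta\to2v\epsilon-\zeta$ gives $\simeq2v\epsilon$.
- For $\delta=\frac25$, $\zeta-\frac52P$ is constant. The conditions $\Omega=0$ show that $P$ differs by $\simeq2W(2,2)$ between the ends, so the width is $\simeq5W(2,2)$.

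We call the translates of the patterns with $1/M\le\delta\le1-1/M$ reference patterns and label them by $m$. We restrict $\zeta$ to lie between the two extreme centers.

For $v<0$ the references are instead $\sigma\equiv0$ and $\sigma\equiv1$, which coexist at $\zeta=v\epsilon$. There any other pattern pays $\frac12|v|\epsilon$ per wall, up to $O(\epsilon^2)$. We take $\zeta=v\epsilon\pm|v|\epsilon$ as the two centers. The rest of the argument applies to both signs of $v$.

We now make the energy comparison local. Let $e_m$ be the reference energies per rung, including $-\zeta h$. Put $e_0=\min_me_m$ and $\gamma=\epsilon^{4M}$. Regard each window of length $2R+1$ as a directed edge joining its two subwindows of length $2R$. Periodic patterns are cycles in this graph, and the references form disjoint simple cycles. There are finitely many simple cycles, and their energies are affine in $\zeta$. By Lemma 2 and interpolation, every other simple cycle has mean energy at least $e_0+\gamma$ for small $\epsilon$.

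Define the cost of an edge as $\phi-\zeta h$ minus the corresponding right side of Eq. (10) below. No cycle has negative cost. Let $\psi$ be the least cost of a path ending at a given vertex. Adding $\psi(\text{start})-\psi(\text{end})$ to each edge makes all costs nonnegative and leaves the energy of every row unchanged. We may thus replace $\phi_j-\zeta h_j$ in Eq. (6) by $\varphi_j$, with

$$\varphi_j\ge\begin{cases}e_0+\min(\gamma,e_m-e_0)&\text{on a window of reference }m,\\ e_0+\gamma&\text{on any other window.}\end{cases}\tag{10}$$

At the center of $m$, $\varphi_j=e_0$ on all translates of $m$, and $\varphi_j\ge e_0+\gamma$ on all other windows.

The remaining question is whether these patterns survive the fluctuations $O=F+G+\Theta$ in an infinite plane. Expand the partition function of Eq. (6) in $O$, using the basis of rung eigenstates. This gives a sum over histories in imaginary time. Cut time into slices of length $\beta_0=\tau/\gamma$, where $\tau$ is a large constant depending only on $M$ and $\theta$.

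A cell is a rung during one slice, and its block is the square of $(2R+1)^2$ rungs centered on it. A cell is touched if some insertion $O_X$ meets its block during the slice. It is good, with label $m$, if it is untouched and its block shows reference pattern $m$. Adjacent good cells, diagonals included, have the same label. A contour $Y$ is a connected component of the other cells, together with the labels adjacent to it. At most $C^n$ contours of size $n$ contain or enclose a given cell.

Every insertion belongs to one contour. Any rung outside $Y$ that enters the energy of a cell of $Y$ lies in the block of an adjacent good cell, so its state is fixed by the labels. Absolute weights therefore factorize over contours.

So do the fermion signs, as in Ref. [12]. The sign of a history comes from permuting its odd single-rung operators from time order into rung-by-rung order. Each insertion contains an even number of odd operators. So does the part of any rung's world line that belongs to one contour, between any two good cells, because low states are even. Operators of two different contours are thus exchanged an even number of times.

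Let $\rho(Y)$ be the total weight of the histories within $Y$. We claim that

$$|\rho(Y)|\le\left(9e^{1-\tau}e^{-\beta_0e_0}\right)^{|Y|}.\tag{11}$$

An untouched cell of $Y$ has a non-reference window, or else a kink or a high rung in its block. In the last two cases some $u_{j'}\ge\frac14$ in the same contour. Since $\frac18\ge(2R+1)^2\gamma$ for small $\epsilon$, Eq. (10) and half of the energy $u$ supply a factor $e^{-\tau}$ for each untouched cell.

An insertion touches at most $(2R+1)^2|X|$ cells. We gain $e^{-\tau}$ for each touched cell if we enlarge its matrix elements to

$$e^{\kappa'|X|}\,|\langle s'|O_X|s\rangle|,\qquad\kappa'=\tau(2R+1)^2 .$$

Regard these as the jump rates of a Markov process on the section $Y_n$ of $Y$ in one slice. Take $\kappa=\kappa'+2$, which also covers the factor $3^{|X|}$ from the sum over $s'$. The terms $F_X$ and $G_X$ act only if $X$ contains a high rung or a kink. By the properties listed after Eq. (6), the total rate is at most

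$$\sum_{j\in Y_n}\left(\tfrac12u_j+\beta_0^{-1}\right)$$

when $\epsilon$ is small and $\Lambda\ge C\epsilon^{-4M}$. The path probabilities of a Markov process sum to one. With the other half of $u$, the sum over insertions is therefore at most $e^{|Y_n|}$. There are at most $9^{|Y_n|}$ initial states in each slice, and Eq. (11) follows.

For a bounded space-time region $V$, let $Z_m(V)$ be the sum over histories with contours strictly inside $V$ and outer label $m$, divided by the weight of the constant history $m$. Let $\Phi_m(V)$ be $\beta_0$ times the sum of $\varphi_j(m)$ over the cells of $V$. Let ${\rm Int}_{m'}Y$ be the part of the interior of $Y$ with label $m'$. Summing over interiors[12] expresses $Z_m(V)$ as a gas of nonadjacent contours with outer label $m$ and weights

$$K(Y)=\rho(Y)e^{\Phi_m(Y)}\prod_{m'}e^{(\Phi_m-\Phi_{m'})({\rm Int}_{m'}Y)}\,\frac{Z_{m'}({\rm Int}_{m'}Y)}{Z_m({\rm Int}_{m'}Y)} .\tag{12}$$

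The key observation is that $K(Y)$ *does not depend on $\zeta$ or $\lambda$*. It equals the relative weight of all histories whose only outermost contour is $Y$, divided by $Z_m({\rm Int}\,Y)$. Every history in either sum starts from $m$ and conserves $N$ and $S^z$, so both fields cancel. The terms involving $\psi$ cancel along each row. We may therefore estimate $K(Y)$ at the center of its own outer label, whatever the actual value of $\zeta$.

We use the cluster expansion theorem[13] in the following form. Suppose the weights are periodic and $|K(Y)|\le e^{-\tau|Y|/2}$, with $\tau$ large. Then $Z_m(V)\neq0$, and $\ln Z_m(V)$ is an absolutely convergent sum over clusters of contours. Clusters of size at least $n$ through a given cell contribute at most $e^{-\tau n/4}$. In particular

$$\big|\ln Z_m(V)-p_m|V|\big|\le|\partial V|,\qquad|p_m|\le1 .\tag{13}$$

The required bound on $K$ follows by induction on the volume of $Y\cup{\rm Int}\,Y$, for all labels together. Apply Eq. (13) to the gas of contours of smaller volume, and evaluate Eq. (12) at the center of $m$. If $m'$ is a translate of $m$, then $\Phi_{m'}=\Phi_m$ and $p_{m'}=p_m$, so only boundary terms remain. For any other $m'$ the volume terms are at most $e^{(2-\tau)|{\rm Int}_{m'}Y|}\le1$. Equation (11) then gives $|K(Y)|\le e^{-(\tau-C)|Y|}\le e^{-\tau|Y|/2}$, closing the induction.

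Every reference phase thus has a well defined energy $f_m=e_m-p_m/\beta_0$. It lies within $\gamma$ of $e_m$, is independent of $\lambda$, and is exactly affine in $\zeta$, with slope minus the doping. Put $f=\min_mf_m$.

Now take the torus with $\beta=n\beta_0L$ and $n=1,2,3$. Call a contour large if its diameter exceeds $L/3$. Histories without large contours give $\sum_me^{-\beta L^2f_m}[1+O(e^{-cL})]$. In the other histories, sum over the small contours first. By Eqs. (10) and (13), each component $V$ outside the large contours contributes at most $e^{-\beta_0f|V|+|\partial V|}$. Equation (11) then bounds the sum over large contours, and

$$\text{Tr}\,e^{-\beta(H-\mu N-\lambda S^z)}=\sum_me^{-\beta L^2f_m}+O(e^{-cL})\,e^{-\beta L^2f},\tag{14}$$

where energies are measured from the constant dropped in Eq. (6).

Hence $f$ is the ground state energy per rung. At its own center each reference lies below all inequivalent ones by much more than $\gamma$. Each therefore appears in the lower envelope $f$, on an interval whose ends are shifted only by $O(\gamma)$. A Legendre transformation gives the stated dependence of the energy on $\delta$, for both signs of $v$. The plateau widths follow from $\Delta\mu=\frac14J'\Delta\zeta$ in the original units.

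Inside a plateau exactly $q$ labels have $f_m=f$. For the eigenvalues $E_i$ put $z_i=e^{-\beta_0L(E_i-fL^2)}$. Equation (14) gives $\sum_iz_i^n=q+O(e^{-cL})$ for $n=1,2,3$, so

$$\sum_iz_i(1-z_i)^2=O(e^{-cL}).$$

Exactly $q$ of the $z_i$ are therefore exponentially close to 1, and the others sum to $O(e^{-cL})$. This proves the degeneracy and the gap in (a).

These estimates are uniform for $|\lambda|\le\lambda_0$ and $\mu$ in a closed subinterval of the plateau. The eigenvalues are affine in $(\mu,\lambda)$ and cannot cross the gap. The $q$ low states thus have the same slopes as $fL^2$, up to $O(e^{-cL})$. Since $N$ and $2S^z$ are integers, these states have doping exactly $\delta$ and $S^z=0$. By rotation invariance at $\lambda=0$ they are singlets. Taking $\lambda=\lambda_0$ for a state with $S^z=S$ gives the spin gap in (c).

For the correlations we use the theorem of Hastings and Koma.[14] Let $P_0$ project on an asymptotically degenerate ground multiplet with a uniform gap. For even local operators $O,O'$, the infinite volume limit of $\langle OO'\rangle-\frac12\langle OP_0O'+O'P_0O\rangle$ then decays exponentially with their distance. Here $P_0OP_0=0$ for spin and pair operators, which completes (c).

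To prove (b), insert a product of at most two factors $\delta_j$ at time zero. We claim that its average in $Z_m(V)$ differs from its value on $m$ by at most $\theta/2$, and argue by induction on $V$. A difference arises only when one or two outermost contours contain or enclose a marked cell. On these contours the product is bounded by 1. In their interiors its average is bounded by 2, by induction. Their weights, evaluated at the center of $m$, thus obey the bound on $K$ up to a constant factor. Excluding the region they occupy changes $Z_m(V)$ by at most $e^{C|Y|}$ per contour. The sum over such contours is below $\theta/2$ for large $\tau$.

On the torus large contours are negligible as before, and the $q$ translates have equal weight. The Gibbs state at $\beta=\beta_0L$ is exponentially close to $P_0/q$. Finally, $\mathcal U$ changes $\delta_j$ by only $O(\epsilon+\Lambda^{-1})$ in norm. This gives Eq. (4).

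For (d), put $\zeta$ at the center and use only the $q$ translates as references. Equation (10) still holds. Divide any $\beta\ge3\beta_0$ into at least three equal slices, of length between $\beta_0$ and $2\beta_0$. Call a contour large only if its spatial diameter exceeds $L/3$. Small contours may now wind round the time direction.[12] They are bounded in space, so each component of their complement still carries one label. Equation (11) holds with a changed constant. Since all labels are translates, the induction for $K$ needs no variation of $\zeta$. The preceding argument then gives Eq. (4) as $L\to\infty$ at fixed $\beta$. This completes the proof of the theorem.

Two features of the phase diagram deserve comment. First, although the lines repel at all distances, there is no devil's staircase. A line that has lost a pair to one side loses a neighboring pair to the other side more easily. This attraction makes $c(k,k)$ negative for $k\ge3$ and excludes intermediate periods. Only for $k=2$ does exclusion on the same row prevail, which produces the phase at $\delta=2/5$. Secondly, in the same strong rung limit an isolated ladder phase separates at $v=-2$, that is, at $J=2J_c$.[6] The interladder exchange halves this threshold and turns the region below it into stripes.

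The theorem does not reach the isotropic model, for which Ref. [1] proposed the window $1\lesssim J/t\lesssim2.2$. The spin gap here is supplied by the strong rungs, and only the charge order is spontaneous. The number of phases can be made as large as desired, but $\epsilon_0$ depends on $M$, and we have not evaluated it. The borderline $J=J_c$ and the proposed melting into a superconductor are not treated.

In conclusion, a plane of $t$-$J$ ladders with nearest-neighbor couplings alone has SST ground states with mobile holes, at dopings that can be made arbitrarily small. The interladder exchange binds hole pairs into lines, and the zero point motion of these lines selects their period. In the strong rung regime this replaces the mean field argument by a proof and determines the commensurate phases, their plateau widths, the order of the transitions and the boundary to phase separation.

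---

[1] H. Tsunetsugu, M. Troyer, and T. M. Rice, arXiv:cond-mat/9408024.

[2] S. R. White and D. J. Scalapino, Phys. Rev. Lett. **80**, 1272 (1998); P. Corboz, T. M. Rice, and M. Troyer, *ibid.* **113**, 046402 (2014).

[3] H. Schlömer *et al.*, arXiv:2208.07366. For a cold atom experiment see D. Bourgund *et al.*, arXiv:2312.14156.

[4] G. Yu and Z. Zhu, arXiv:2609.37191. For the Hubbard model see A. Chen, J. Gray, S.-J. Du, and G. K.-L. Chan, arXiv:2610.30321.

[5] K. Haller and T. Kennedy, arXiv:cond-mat/0004104; V. Derzhko and J. Jędrzejewski, arXiv:cond-mat/0409044.

[6] M. Troyer, H. Tsunetsugu, and T. M. Rice, Phys. Rev. B **53**, 251 (1996), Sec. III B.

[7] T. Siller, M. Troyer, T. M. Rice, and S. R. White, arXiv:cond-mat/0201397; M.-S. Chang and I. Affleck, arXiv:0706.3727.

[8] A. Safavi-Naini, B. Capogrosso-Sansone, and A. Kuklov, arXiv:1405.4328.

[9] M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987).

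[10] A. B. Harris, C. Micheletti, and J. M. Yeomans, Phys. Rev. Lett. **74**, 3045 (1995); J. Zaanen, *ibid.* **84**, 753 (2000); S. Papanikolaou, K. S. Raman, and E. Fradkin, Phys. Rev. B **75**, 094406 (2007).

[11] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[12] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996). These extend the Pirogov-Sinai theory to quantum systems.

[13] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[14] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006), Theorem 2.8.
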